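# Guard strengthening without fixed-point induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The guard-strengthening rule of Feng, Chen, Su, Kaminski, Katoen and Zhan gives lower bounds on the expected outcome of a possibly divergent probabilistic loop. We prove it in full generality from two facts: a least solution lies below every solution, and integration is monotone. The proof uses no traces, iterates, Park induction or comparison of fixed points of different operators. We also give short proofs of the accompanying difference formula, error bound and tightness theorem.

## 1. The theorem and its known proofs

We work in the setting of [1]. An *expectation* is a measurable function from the state space $\Sigma$ to $[0,\infty]$. Expectations are ordered pointwise, and $0\cdot\infty=0$. A *guard* $\varphi$ is a measurable predicate, with indicator $[\varphi]$.

The weakest preexpectation of a probabilistic program $P$ is
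$$\mathrm{wp}[P](g)(\sigma)=\int g\,d\mu_P^\sigma,$$
where $\mu_P^\sigma$ is the subprobability distribution of final states on input $\sigma$.

Fix any loop body $C$. It may contain loops, diverge, and sample from continuous distributions. Write
$$K=\mathrm{wp}[C],\qquad W_\varphi=\mathrm{wp}[\texttt{while}\,(\varphi)\,\{C\}].$$
We use the standard semantics of loops [2, 3, 4] and the monotonicity of the integral:

- **(L)** $W_\varphi g$ is the least solution $h$ of the equation $h=[\neg\varphi]\,g+[\varphi]\,Kh$.
- **(M)** If $g\le g'$, then $\mathrm{wp}[P](g)\le\mathrm{wp}[P](g')$.

The main theorem of [1] is the following.

**Theorem 1 (guard strengthening; [1, Corollary 13 and Theorem 14]).** *If $\psi\Rightarrow\varphi$, then for every expectation $f$,*
$$W_\psi([\neg\varphi]f)\le W_\varphi f.$$
*Hence every lower bound $l$ on $W_\psi([\neg\varphi]f)$ is a lower bound on $W_\varphi f$.*

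No termination, boundedness or integrability is assumed.

**Known proofs.** I know of four.

| Source | Method |
|---|---|
| McIver, Morgan, Kaminski and Katoen [5, Lemma A.1] | Park induction: $F(u)\le u$ implies $\operatorname{lfp}F\le u$. They state the case $f=1$, but the argument works for every $f$. |
| Feng et al. [1, §5] | A decomposition of the space of infinite traces, giving a formula for the difference of two loops. |
| Feng et al. [1, Appendix C.3] | Induction on the Kleene iterates of both loops, followed by a limit. |
| Kura, Unno and Tsukada [6, Appendix D.2] | Truncation of the loop equation, followed by the comparison principle: $F\le G$ implies $\operatorname{lfp}F\le\operatorname{lfp}G$. |

The first and last are the simplest. Both establish an inequality involving the strengthened loop's operator. They then need a fixed-point principle to turn it into an inequality between solutions.

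**What is new.** The proof below removes that step. We give the strengthened loop the postexpectation $W_\varphi f$. Then $W_\varphi f$ solves its equation exactly, so the definition of "least" applies directly.

## 2. The proof

*Proof of Theorem 1.* Put $w=W_\varphi f$. By (L), $w=f$ outside $\varphi$, and $w=Kw$ on $\varphi$, hence also on $\psi$. Therefore
$$[\neg\varphi]f\le w\qquad\text{and}\qquad w=[\neg\psi]\,w+[\psi]\,Kw.$$
Applying (M) to the first relation and (L) to the second gives
$$W_\psi([\neg\varphi]f)\;\le\;W_\psi w\;\le\;w.\qquad\blacksquare$$

## 3. In what sense this is simpler

The proofs in [5] and [6] are also only a few lines long once their fixed-point principle is quoted. The saving over them is that principle, which does the work in those proofs.

All three earlier fixed-point proofs rest on (L). They also rest on (M), because they need the transformer of the body to be monotone, and the body is an arbitrary program. Each then uses a further fact: Park induction, Kleene's formula, or the comparison principle. Section 2 uses only (L) and (M). Setting up the semantics of loops does require a fixed-point construction, but that cost is common to all these proofs, and ours never returns to the construction.

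The three further facts do not follow from monotonicity and the existence of least solutions alone. For an abstract example, take one state, values in $\mathbb Q_{\ge0}\cup\{\infty\}$, and the monotone map
$$K(x)=\frac{2x+2}{x+2},\qquad K(\infty)=\infty.$$
A finite fixed point would satisfy $x^2=2$, so the only fixed point is $\infty$. Thus $W_{\rm true}g=\infty$ and $W_{\rm false}g=g$ satisfy (L) and are monotone. However:

- Park induction fails, since $K(2)\le2$.
- Kleene's formula fails, since $K^n(0)\le2$ for every $n$.
- Comparison fails, since $K\le\max(K,2)$ and the latter has least fixed point $2$.

So the proof in Section 2 has strictly weaker order-theoretic prerequisites.

## 4. The quantitative results

The proof of the main theorem is complete. Feng et al. keep their longer trace argument because they also use it to control the error of the rule. This section shows that those results have short proofs too.

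### 4.1 Exact error and tightness

The second inequality in Section 2 is an equality. This is the classical loop-splitting law of program algebra (see [7]), and it corresponds to the strong Markov property at the exit time from $\psi$. Here, and only here, we use Park induction [8, 2]: if $[\neg\varphi]f+[\varphi]Ku\le u$, then $W_\varphi f\le u$.

**Theorem 2 (containing [1, Lemma 20]).** *Let $\psi\Rightarrow\varphi$ and $w=W_\varphi f$. Let $c$ be the supremum of $w$ on $\varphi\wedge\neg\psi$, with $\sup\emptyset=0$. Then*
$$w=W_\psi([\neg\varphi]f)+W_\psi([\varphi]w),\qquad W_\psi([\varphi]w)\le c\cdot W_\psi[\varphi].$$

*Proof.* Put $v=W_\psi w$ and $\Phi(h)=[\neg\varphi]f+[\varphi]Kh$. Section 2 showed that $v\le w$. On $\psi$ we have $\Phi(v)=Kv=v$. Outside $\psi$ we have $\Phi(v)\le\Phi(w)=w=v$. Park induction gives $w\le v$, so $w=W_\psi w$.

Substituting $w=[\neg\varphi]f+[\varphi]w$ on the right gives the identity, by additivity of the integral. By (L), $W_\psi g$ depends only on the values of $g$ outside $\psi$. There $[\varphi]w\le c\,[\varphi]$, which gives the bound. $\blacksquare$

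For a sequence of guards $\psi_m\Rightarrow\varphi$, with corresponding suprema $c_m$, the error is thus at most $c_mW_{\psi_m}[\varphi]\le c_m$. It tends to zero in either of two cases:

- $c_m$ has a finite limit and $W_{\psi_m}[\varphi]\to0$;
- $c_m\to0$.

This is the tightness theorem [1, Theorem 21].

### 4.2 The difference formula

The statement of this formula involves traces, so we now introduce them. Let $X_0,X_1,\dots$ be the states obtained by running $C$ repeatedly. If $C$ diverges, the sequence enters an absorbing state outside $\Sigma$. Let
$$T_\varphi=\inf\{n: X_n\in\Sigma\text{ and }X_n\models\neg\varphi\},$$
with $\inf\emptyset=\infty$, and read $g(X_\infty)$ as $0$. The loop with guard $\varphi$ returns $X_{T_\varphi}$ when $T_\varphi$ is finite and diverges otherwise. By the definition of wp,
$$W_\varphi g=\mathbb E\,g(X_{T_\varphi}),$$
as functions of the initial state.

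Let $\varphi,\varphi'$ be arbitrary guards. Put $T=T_\varphi$, $T'=T_{\varphi'}$, $F=f(X_T)$ and $F'=f(X_{T'})$. As [1] prescribes, we move negative terms across the equation so that infinite values are allowed.

**Theorem 3 (wp-difference; [1, Theorem 11]).** *For every expectation $f$,*
$$\begin{aligned}
&W_\varphi f+W_{\varphi\wedge\varphi'}([\varphi\wedge\neg\varphi']f)+\mathbb E[F';\,T<T'<\infty]\\
={}&W_{\varphi'}f+W_{\varphi\wedge\varphi'}([\neg\varphi\wedge\varphi']f)+\mathbb E[F;\,T'<T<\infty].
\end{aligned}$$

*Proof.* The loop with guard $\varphi\wedge\varphi'$ stops in $\varphi\wedge\neg\varphi'$ exactly when $T'<T$, and it then returns $X_{T'}$. So the second term on the left is $\mathbb E[F';\,T'<T]$. Since $F'=0$ when $T'=\infty$, the whole left side is
$$\mathbb E\big[F+F'\,\mathbf 1_{T\ne T'}\big].$$
This is symmetric in the two guards, because $F=F'$ when $T=T'$. Exchanging the guards gives the right side. $\blacksquare$

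The observation that $F=F'$ on simultaneous exit comes from [1]. The symmetry replaces their two three-part decompositions and auxiliary lemma.

### 4.3 Convergence for exhausting guards

When the strengthened guards exhaust $\varphi$, tightness needs no estimate of $c_m$. The argument is the standard exhaustion argument for Markov chains. A related finite unrolling is used for termination probabilities in [9].

**Proposition 4.** *Suppose that $\psi_m\Rightarrow\varphi$ for all $m$, and that each state satisfying $\varphi$ satisfies $\psi_m$ for all sufficiently large $m$. Then $W_{\psi_m}([\neg\varphi]f)\to W_\varphi f$ pointwise, for every expectation $f$.*

*Proof.* A trace with $T_\varphi<\infty$ visits finitely many states before time $T_\varphi$. For large $m$ they all satisfy $\psi_m$, and then $T_{\psi_m}=T_\varphi$. Hence, on every trace,
$$\liminf_m\,([\neg\varphi]f)(X_{T_{\psi_m}})\ge f(X_{T_\varphi}).$$
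Fatou's lemma gives $\liminf_m W_{\psi_m}([\neg\varphi]f)\ge W_\varphi f$. Theorem 1 bounds every term by $W_\varphi f$. $\blacksquare$

In particular, restricting the three-dimensional random walk to growing cubes gives lower bounds that converge to its termination probability. This was observed numerically in [1, Example 24], where a footnote leaves the proof aside for want of a suitable superinvariant. Proposition 4 needs none.
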